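\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfnz}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm d}

\title{Finite-time singularities of the elastic flow of curves\\ with partial free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the length-penalized elastic flow of a planar curve whose endpoints slide on a line, under Navier boundary conditions. We prove that every solution has one of three behaviors: it exists for all times and converges exponentially to a figure-eight elastica, it shrinks to a point in finite time, or it converges in finite time to a curve of positive length which is tangent to the line at an endpoint. All three occur, and the initial curves for which the flow exists for all times form a nowhere dense set.
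\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a planar curve which moves by the $L^2$-gradient flow of the elastic energy while its endpoints slide along the horizontal axis. We determine how this evolution can end, and we show that it typically ends in finite time.

The energy of a curve $\gamma$ with curvature $k$ is
\[
\E(\gamma)=\int_\gamma k^2+\mu\de s ,
\]
where $\mu>0$ is fixed. Its critical points are Euler's elasticae, for which we refer to~\cite{LS}. The relevant one here is the figure-eight, placed so that the axis bisects both of its leaves. By a \emph{figure-eight with $n$ leaves} we mean the arc which starts at the double point and runs through $n$ consecutive leaves; these are the $n/2$-fold figure-eights of~\cite{Mi}, see also~\cite{MY}. Such an arc has energy $nE_*$, where $E_*\approx10.6\sqrt\mu$.

\medskip
For closed curves the flow exists for all times, by the work of Polden~\cite{P} and of Dziuk, Kuwert and Sch\"atzle~\cite{DKS}, and it converges~\cite{MP}. The same is true for curves with fixed endpoints~\cite{Lin,NO,DPS}; see the survey~\cite{MPP}. Dall'Acqua and Schlierf~\cite{DS} obtained global existence for a length-preserving flow with free boundary. For networks, the long-time existence theorems~\cite{DLP,GMP} assume that lengths and junctions do not degenerate. Benatti and Pluda~\cite{BP} have recently extended these conditional theorems to flows of every higher order, pointing out that networks can indeed degenerate.

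The problem considered here was introduced by Diana~\cite{D1}. Her main theorem states that, if the maximal time $T$ is finite, then the length or the vertical component of the tangent at an endpoint has inferior limit zero as $t\to T$. In~\cite{D2} she uses a \L ojasiewicz--Simon inequality to prove that global solutions converge to an elastica. That proof relies on the estimates of~\cite{D1}, which require both quantities to stay away from zero. Neither paper decides whether the two degenerations can take place.

\medskip
Let $\ell$ be the length and $\theta$ the tangent angle of a curve $\gamma:[0,1]\to\R^2$, and set
\[
\rho=\min\{|\sin\theta(0)|,|\sin\theta(1)|\},\qquad
\iota=\lfloor\theta(1)/\pi\rfloor-\lfloor\theta(0)/\pi\rfloor .
\]
We call $\iota$ the \emph{index}. A curve is \emph{admissible} if it is regular, of class $C^{4+\alpha}$, and satisfies the boundary conditions~\eqref{navier} below. Our first result describes all solutions.

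\begin{teo}\label{main}
Let $\gamma(t)$, $t\in[0,T)$, be the maximal solution starting from an admissible curve, parametrized with constant speed. Then exactly one of the following holds.
\begin{itemize}
\item[(A)] $T=\infty$, and $\gamma(t)$ converges exponentially, in every $C^j$ norm, to a figure-eight with $n\ge1$ leaves.
\item[(B)] $T<\infty$, $\gamma(t)$ converges to a point of the axis, and $\E(\gamma(t))\to0$.
\item[(C)] $T<\infty$, and $\gamma(t)$ converges in $C^1$ to a regular $H^2$ curve of positive length which is tangent to the axis at one of its endpoints at least.
\end{itemize}
In particular, $T<\infty$ if and only if $\rho(\gamma(t))\to0$ as $t\to T$.
\end{teo}

Thus a single condition replaces the two alternatives of~\cite{D1}, it is necessary and sufficient, and it involves a true limit. Moreover, the lower bounds needed in~\cite{D2} hold for every global solution. The second result shows that both kinds of singularity occur and that case (A) is exceptional.

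\begin{teo}\label{sing}
Let $\gamma_0$ denote the initial curve.
\begin{enumerate}
\item If $\iota(\gamma_0)\notin\{0,\pm2\}$, then $T<\infty$. The same holds if $\E(\gamma_0)\le E_*$, unless $\gamma_0$ is a figure-eight with one leaf.
\item If $|\iota(\gamma_0)|\ge2$ and $T<\infty$, then (C) holds. In particular (C) holds whenever $|\iota(\gamma_0)|\ge3$.
\item There are a nonempty open set of admissible curves of index $\pm1$, and some admissible curves of index $0$, for which (B) holds with $\ell$, $\E$ and $\rho$ all comparable to $(T-t)^{1/4}$.
\item The curves $\gamma_0$ with $T=\infty$ form a nowhere dense set. Equivalently, $T<\infty$ on an open and dense set of admissible curves.
\end{enumerate}
Here admissible curves carry the $C^{4+\beta}$ topology, for any fixed $\beta\in(0,\alpha)$.
\end{teo}

In~\cite{D1} the initial curve must also satisfy $\sin\theta>0$ and a fourth order condition at both endpoints. We need neither assumption, but each of (A), (B) and (C) occurs within that smaller class too (Remark~\ref{class}). We do not determine the rate or the local profile of the singularity in case (C).

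The starting point of the proofs is that the third order boundary condition bounds $1/\rho$ by the $L^2$-norm of the velocity. We estimate the evolution of this norm, as is done for networks in~\cite{BP}. The limit at a finite time comes from a localized energy identity. The shrinking solutions are found by means of an invariant region for $\E^5/\int y^2\de s$, where $y$ is the height. For the last statement we show that every figure-eight is unstable, and we carry the instability back to the initial time by backward uniqueness for the adjoint equation. This scheme is known for semilinear parabolic equations, see~\cite{H}, and we implement it with the Dirichlet quotients of~\cite{BT}.

\medskip
Section~2 contains the notation and the evolution equations, and Section~3 the local theory. The a priori estimates are derived in Section~4. We prove Theorem~\ref{main} in Section~5 and Theorem~\ref{sing} in Section~6. The Appendix contains the lemma on Dirichlet quotients.

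\section{The elastic flow}

\subsection{Preliminary definitions and notation}

For a regular curve $\gamma:[0,1]\to\R^2$ with parameter $x$ and arclength $s$, we write
\[
\tau=(\cos\theta,\sin\theta),\quad \nu=(-\sin\theta,\cos\theta),\quad k=\theta_s,\quad y=\langle\gamma,e_2\rangle,\quad B=\int k^2\de s .
\]
The subscripts $s,x,t$ denote derivatives, $\|\cdot\|$ is the norm of $L^2(\mathrm ds)$, and $[f]$ is the value of $f$ at $x=1$ minus its value at $x=0$. All constants may depend on $\mu$.

If both endpoints lie on the axis, then $y_s=\sin\theta$ vanishes somewhere. Hence
\begin{equation}\label{angle}
\max|\sin\theta|\le(\ell B)^{1/2},\qquad (|\iota|-1)\pi\le|[\theta]|\le(\ell B)^{1/2}.
\end{equation}

\subsection{Definition of the geometric problem}

The Navier boundary conditions of~\cite{D1} read
\begin{equation}\label{navier}
y=0,\qquad k=0,\qquad 2k_s\sin\theta+\mu\cos\theta=0\qquad\text{at }x=0,1 .
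\end{equation}
The last one forces $\sin\theta\ne0$, so every admissible curve has $\rho>0$. At the endpoints we put $a=\cot\theta=-2k_s/\mu$.

\begin{dfnz}
Fix $\alpha\in(0,1)$. A \emph{solution} on $[0,T)$ is a family of regular curves $\gamma(t)$ satisfying~\eqref{navier}, with a parametrization of class $C^{1+\alpha/4,4+\alpha}$ on compact time intervals, whose normal velocity is
\[
V=-2k_{ss}-k^3+\mu k .
\]
\end{dfnz}

Since $\rho>0$, the index is constant along a solution. We shall also use the vector field $F=-2k_s\nu+(\mu-k^2)\tau$. On an admissible curve it satisfies
\begin{equation}\label{force}
F_s=V\nu,\qquad F=(0,\mu/\sin\theta)\quad\text{at }x=0,1 .
\end{equation}

\begin{rem}\label{approx}
A smooth regular curve with endpoints on the axis and $\rho>0$ is an $H^2$-limit of smooth admissible curves with $k_{ss}=0$ at the endpoints. Indeed, these conditions prescribe the normal components of the second, third and fourth derivatives of $\gamma$ there. At $x=0$ they can be met by adding $(c_2x^2+c_3x^3+c_4x^4)\nu(0)$, cut off at distance $\e$, and this term is $O(\e^{1/2})$ in $H^2$. In particular every index is attained by admissible curves.
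\end{rem}

\subsection{Evolution of the energy and of the velocity}

Consider a smooth solution, write $\gamma_t=V\nu+\Lambda\tau$, and let $D=\partial_t-\Lambda\partial_s$. The standard formulas \cite[Lemma~2.19]{MPP} take the form
\begin{equation}\label{evol}
\begin{gathered}
D\theta=V_s,\qquad Dk=V_{ss}+k^2V,\qquad D\partial_s=\partial_sD+kV\partial_s,\\
\frac{d}{dt}\int f\de s=\int Df-kVf\de s+[\Lambda f].
\end{gathered}
\end{equation}
At the endpoints $y_t=0$, that is, $\Lambda=-aV$. Throughout the paper $u(t)=\|V\|^2$.

\begin{lemma}
For every smooth function $\eta(t,x)$,
\begin{equation}\label{local}
\frac d{dt}\int\eta(k^2+\mu)\de s=\int-\eta V^2+V(4\eta_sk_s+2\eta_{ss}k)+(k^2+\mu)D\eta\de s .
\end{equation}
In particular $\frac d{dt}\E=-u$.
\end{lemma}
\begin{proof}
Apply~\eqref{evol} and integrate the term $2\eta kV_{ss}$ by parts twice. The boundary terms add up to $[\eta(-2k_sV+\mu\Lambda)]=-[\eta V(2k_s+\mu a)]=0$.
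\end{proof}

\begin{lemma}
Let $P=-6k_s^2-8kk_{ss}+\mu k^2-3k^4$. Then
\begin{equation}\label{uprime}
u'=\int-4V_{ss}^2-2(\mu-5k^2)V_s^2+2PV^2-kV^3\de s+\big[aV^3-4\mu a^2VV_s\big].
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{evol}, $Dk_s=(Dk)_s+kk_sV$ and $Dk_{ss}=(Dk_s)_s+kk_{ss}V$. Hence
\[
DV=-2V_{ssss}+\big((\mu-5k^2)V_s\big)_s+PV .
\]
At the endpoints $k_s=-\mu a/2$ and $k_{ss}=-V/2$. Differentiating $k=0$ and $2k_s+\mu\cot\theta=0$ in time, we find there
\[
2V_{ss}=-\mu a^2V,\qquad 2V_{sss}=\mu(1+a^2)V_s-aV^2 .
\]
Now $u'=\int 2V\,DV-kV^3\de s-[aV^3]$. Integration by parts in the first term produces the boundary contribution
$2[(\mu V_s-2V_{sss})V+2V_{ss}V_s]=[2aV^3-4\mu a^2VV_s]$.
\end{proof}

\section{Short-time existence}

We need the local theory of~\cite[Section~3]{D1} together with dependence on the initial curve. For this purpose it is convenient to reduce the flow to a scalar equation.

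Let $\Gamma(t,x)$ be a smooth family of regular curves with endpoints on the axis and $\rho>0$. With $\tau,\nu,\theta$ referring to $\Gamma$, set
\begin{equation}\label{X}
X=\nu-\big((1-x)\cot\theta(0)+x\cot\theta(1)\big)\tau .
\end{equation}
This field is transversal to $\Gamma$ and horizontal at the endpoints. Therefore a curve with endpoints on the axis which is $C^1$-close to $\Gamma(t)$ can be reparametrized uniquely as a \emph{graph} $\gamma=\Gamma+hX$ with $h$ small. For graphs the flow is equivalent to
\begin{equation}\label{graph}
\begin{cases}
h_t+2|\gamma_x|^{-4}h_{xxxx}=G_0(t,x,h,h_x,h_{xx},h_{xxx}),\\
h_{xx}=G_1(t,x,h,h_x),\quad h_{xxx}=G_2(t,x,h,h_x,h_{xx})\qquad\text{at }x=0,1,
\end{cases}
\end{equation}
with smooth functions $G_i$. We use the following case of~\cite[Theorem~4.9]{S}.

\begin{teo}\label{sol}
Let $l>0$ be a non-integer. On $[0,t_1]\times[0,1]$ consider the equation $w_t+\sum_{j\le4}A_j\partial_x^jw=f$, where $A_4>0$ and $A_j,f\in C^{l/4,l}$. At $x=0,1$ impose two linear conditions with leading terms $w_{xx}$ and $w_{xxx}$, whose coefficients and data belong to $C^{(l+2)/4}$ and $C^{(l+1)/4}$ respectively. For every compatible $w(0)\in C^{4+l}$ there is a unique solution in $C^{1+l/4,4+l}$, and its norm is bounded by a constant times the norms of the data.
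\end{teo}

The complementing condition required in~\cite{S} holds. Indeed, let $w$ be a decaying solution of $\lambda w+A_4w''''=0$ on a half-line with $w''(0)=w'''(0)=0$, where $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. Testing with $\bar w$ gives $w=0$. For $l<1$, compatibility only means that $w(0)$ satisfies the boundary conditions. Multiplying by a cutoff in time gives the corresponding estimates for positive times, with no condition on $w(0)$.

\begin{prop}\label{ste}
Every admissible curve generates a maximal solution, which is unique up to reparametrization and smooth for $t>0$. Suppose that on $[0,t_1]$, with $t_1<T$, this solution is the graph of $h^0$. Then all admissible graphs close to $h^0(0)$ in $C^{4+\alpha}$ generate solutions on $[0,t_1]$, and these depend smoothly on the initial function, as elements of $C^{1+\alpha/4,4+\alpha}$.
\end{prop}
\begin{proof}
Take as $\Gamma$ a smooth approximation of $\gamma_0$ and freeze the leading coefficient of~\eqref{graph} at $t=0$. This coefficient and the functions $G_i$ involve only derivatives of lower order. So Theorem~\ref{sol} yields a contraction for short times, exactly as in~\cite[Section~3]{D1}. Every solution is a graph locally in time, which gives uniqueness. Smoothness follows by applying Theorem~\ref{sol} with $l=1+\alpha,2+\alpha,\dots$

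For the second claim write $h=h^0+\psi+w$, where $\psi$ is independent of $t$ and $w(0)=0$. Map $(\psi,w)$ to the residual of the equation and to the residuals of the boundary conditions, subtracting from the latter their values at $t=0$. This map is smooth between the H\"older spaces above. By Theorem~\ref{sol}, its differential in $w$ at the origin is an isomorphism onto the data whose boundary part vanishes at $t=0$. The implicit function theorem gives $w=w(\psi)$. When the initial graph is admissible the subtracted values are zero, and so $h$ solves~\eqref{graph}.
\end{proof}

On $[0,t_1]$ any solution is a graph over a smooth approximation of itself. We apply the proposition with an exponent smaller than $\beta$ and obtain \emph{continuous dependence}: if $\gamma_0^i\to\gamma_0$ in $C^{4+\beta}$ and $t_1<T(\gamma_0)$, then $T(\gamma_0^i)>t_1$ for large $i$, and $\gamma^i(t)\to\gamma(t)$ in $C^4$ uniformly on $[0,t_1]$.

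\section{Curvature bounds}

In this section $\E\le E_0$, and the constants depend on $E_0$.

\subsection{Bound on the velocity}

\begin{lemma}\label{static}
Every admissible curve satisfies $\rho^2/E_0\le\ell\le E_0/\mu$ and
\[
\|k_{ss}\|+\|P\|_{L^1}+\frac1\rho\le C(1+\|V\|).
\]
\end{lemma}
\begin{proof}
The bounds on $\ell$ follow from~\eqref{angle} and the definition of $\E$. Since $k$ vanishes at both endpoints, $k_s$ has a zero, and
\[
\|k\|_\infty^2\le2\|k\|\|k_s\|,\qquad\|k_s\|^2\le\|k\|\|k_{ss}\|,\qquad\|k_s\|_\infty^2\le2\|k_s\|\|k_{ss}\|.
\]
Thus $2\|k_{ss}\|\le\|V\|+\|k^3\|+\mu\|k\|\le\|V\|+C\|k_{ss}\|^{1/2}+C$, which bounds $\|k_{ss}\|$. The same inequalities then bound $\|P\|_{L^1}$ and $\|k_s\|_\infty$. Finally, $\sin^{-2}\theta=1+4k_s^2/\mu^2$ at the endpoints.
\end{proof}

\begin{prop}\label{gronwall}
At every positive time at which $\rho\ge\rho_0>0$ we have $u'\le C(\rho_0)(1+u)u$.
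\end{prop}
\begin{proof}
Both $|a|$ and $1/\ell$ are bounded. With $H=\|V_{ss}\|+\|V\|$, the Gagliardo--Nirenberg inequalities give $\|V\|_\infty\le CH^{1/4}\|V\|^{3/4}$ and $\|V_s\|_\infty\le CH^{3/4}\|V\|^{1/4}$. By~\eqref{uprime} and Lemma~\ref{static},
\[
u'+4\|V_{ss}\|^2\le C\Big(H^{3/2}\|V\|^{1/2}+(1+\|V\|)H^{1/2}\|V\|^{3/2}+H^{3/4}\|V\|^{9/4}+H\|V\|\Big).
\]
By Young's inequality the right-hand side is at most $H^2+C(u+u^{5/3}+u^{9/5})$.
\end{proof}

\subsection{Higher order bounds}

\begin{prop}\label{higher}
Suppose that $\|V\|\le K$ on $(t_1,t_2)\subset(0,T)$, and let $\delta>0$. In the constant speed parametrization, all derivatives of $\gamma$ of positive order are bounded on $[t_1+\delta,t_2)$ in terms of $E_0$, $K$, $\delta$ and the order. Moreover, on this interval
\begin{equation}\label{speed}
\|\gamma_t\|_{C^j}\le C_j\|V\|_{C^j}.
\end{equation}
If $t_2<\infty$, then $t_2<T$.
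\end{prop}
\begin{proof}
By Lemma~\ref{static}, $\rho$ and $\ell$ are bounded below, and the curves are bounded in $H^4$ up to horizontal translations. By compactness in $C^1$, each $\gamma(t')$ is a graph, with a uniform margin, over a translate of one of finitely many fixed smooth curves.

As long as this representation persists, $h$ is bounded in $H^4$ and $h_t=V/\langle X,\nu\rangle$ is bounded in $L^2$. Interpolation gives
\[
\|\partial_x^j(h(t)-h(t'))\|_\infty\le C|t-t'|^{(7-2j)/8},\qquad 0\le j\le3 .
\]
So the representation persists for a uniform time. In addition, the leading coefficient and the right-hand sides of~\eqref{graph} are bounded in the spaces of Theorem~\ref{sol} with $l=1/2$. Applying that theorem with cutoffs in time, for $l=1/2,3/2,\dots$, we bound all derivatives of $h$, hence all derivatives of $k$.

In the constant speed parametrization, $\Lambda_s-kV$ is independent of $x$ and $\Lambda=-aV$ at the endpoints. This gives~\eqref{speed} and the bounds on time derivatives. If $t_2<\infty$, then $\gamma(t)$ converges smoothly to an admissible curve as $t\to t_2$, and Proposition~\ref{ste} continues the solution.
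\end{proof}

We recover the criterion of~\cite{D1}, now with no condition on the length.

\begin{prop}\label{cont}
If $T<\infty$, then $\liminf_{t\to T}\rho(\gamma(t))=0$.
\end{prop}
\begin{proof}
Otherwise $u'\le C(1+u)u$ on $(0,T)$. Since $\int_0^Tu\de t\le\E(\gamma_0)$, Gronwall's lemma bounds $u$ near $T$. This contradicts Proposition~\ref{higher}.
\end{proof}

\section{Long-time behavior}

\subsection{Stationary curves}

We call an admissible curve \emph{stationary} if $V=0$. Given $\theta_0$ with $\sin\theta_0\neq0$, let $f=\mu/\sin\theta_0$ and let $\Theta(s)$ solve
\begin{equation}\label{pend}
2\Theta''=-f\cos\Theta,\qquad\Theta(0)=\theta_0,\qquad\Theta'(0)=0 .
\end{equation}
Then $\Theta'^2=\mu-f\sin\Theta$. For $\ell>0$ define
\[
\Phi(\theta_0,\ell)=\Big(\Theta'(\ell),\int_0^\ell\sin\Theta\de s\Big).
\]
By~\eqref{force}, a curve is stationary exactly when $F$ is constant and vertical, and $y=k=0$ at the endpoints. Since $2\theta_{ss}=-\langle F,\nu\rangle$, the stationary curves correspond, up to horizontal translations, to the zeros of $\Phi$.

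Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals with parameter $m$. The function $2\mathsf E-\mathsf K$ has negative derivative, is positive at $1/2$, and tends to $-\infty$ at $1$. Let $m_*\approx0.826$ be its zero, and put
\[
E_*=4\mathsf K(m_*)\sqrt{2(2m_*-1)\mu}.
\]
The classification in the next lemma is classical. We include the computation because we need the last two claims.

\begin{lemma}\label{crit}
The stationary curves are the figure-eights with $n\geq1$ leaves. They have energy $nE_*$, and their index is $0$ for even $n$ and $\pm2$ for odd $n$. The differential of $\Phi$ is invertible at every zero. Every stationary curve has a smooth variation, with endpoints on the axis, along which the second derivative of $\E$ is negative.
\end{lemma}
\begin{proof}
After reflections in the coordinate axes we may assume $\theta_0\in(0,\pi/2]$. If $\theta_0=\pi/2$, then $\Theta$ is constant and $\Phi\ne0$. Otherwise $\Theta+\pi/2$ is a pendulum oscillation with amplitude $\theta_0+\pi/2$ and parameter $m=(1+\sin\theta_0)/2$. The first component of $\Phi$ vanishes exactly when $\ell=2n\sqrt{2/f}\,\mathsf K(m)$ for some $n\ge1$, and there $\Theta''(\ell)\ne0$. Along this curve in the $(\theta_0,\ell)$ plane the second component equals
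\[
-2n\sqrt{2/f}\,\big(2\mathsf E(m)-\mathsf K(m)\big).
\]
As a function of $\theta_0$, it has a single zero, given by $m=m_*$, and this zero is simple. This identifies the zeros of $\Phi$ as the figure-eights and proves invertibility.

Integrating $\Theta'^2=\mu-f\sin\Theta$ gives $B=\mu\ell$, so $\E=2\mu\ell=nE_*$. The final angle is $\theta_0$ for even $n$ and $-\pi-\theta_0$ for odd $n$, which gives the index.

Now fix a stationary curve, with its constant $f$, and define on $H^1(0,1)\times(0,\infty)$
\begin{equation}\label{lagr}
\mathcal L(\theta,\ell)=\int_0^1\frac{\theta_x^2}{\ell}+\mu\ell-f\ell\sin\theta\de x .
\end{equation}
It agrees with $\E$ on constant speed curves with endpoints on the axis. By~\eqref{pend}, $\Phi=0$ and $B=\mu\ell$, the stationary curve is a critical point of $\mathcal L$. The second variation in $\theta$ is the quadratic form
\[
\mathcal Q(\varphi,\varphi)=\int2\varphi_s^2+f\varphi^2\sin\theta\de s .
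\]
We have $\mathcal Q(1,1)=0$ and $\mathcal Q(1,\sin\theta)=f\int\sin^2\theta\de s\ne0$. Hence $\mathcal Q(\varphi,\varphi)<0$ for some $\varphi=c_1+c_2\sin\theta$.

Since $f\cos\theta=-2k_s$ and $f\sin\theta=\mu-k^2$, the function $\varphi\cos\theta$ is the derivative of a polynomial in $k$. Thus $\int\varphi\cos\theta\de s=0$. By the implicit function theorem there is $\lambda(\e)=O(\e^2)$ such that the curve with the same length and starting point, and with angle $\theta+\e\varphi+\lambda(\e)\cos\theta$, ends on the axis. Along this variation $\frac{d^2}{d\e^2}\E=\mathcal Q(\varphi,\varphi)<0$ at $\e=0$.
\end{proof}

\begin{lemma}\label{loj}
For every $E_0$ there are $\delta_1,C>0$ with the following property. If $\gamma$ is admissible, $\E(\gamma)\le E_0$ and $\|V\|\le\delta_1$, then $|\E(\gamma)-nE_*|\le C\|V\|^2$ for some $n\ge1$.
\end{lemma}
\begin{proof}
Let $\theta_0=\theta(0)$, taken modulo $2\pi$. If $\|V\|\le1$, Lemma~\ref{static} confines $(\theta_0,\ell)$ to a compact subset of the domain of $\Phi$. By~\eqref{force}, $|F-(0,f)|\le C\|V\|$. Hence $\theta$ solves~\eqref{pend} up to an error of this size, and $\|\theta-\Theta\|_{C^1[0,\ell]}\le C\|V\|$.

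Since $k(\ell)=0$ and $\int\sin\theta\de s=0$, it follows that $|\Phi(\theta_0,\ell)|\le C\|V\|$. For small $\delta_1$, compactness and Lemma~\ref{crit} provide a zero of $\Phi$ within distance $C\|V\|$ of $(\theta_0,\ell)$. So the pair $(\theta,\ell)$ lies within $C\|V\|$ of a stationary pair in $H^1(0,1)\times\R$. The claim follows because the associated functional~\eqref{lagr} is smooth and has a critical point at that pair.
\end{proof}

\subsection{Global solutions}

For a global solution let $\E_\infty=\lim_{t\to\infty}\E(\gamma(t))$.

\begin{prop}\label{trap}
For every $E_0$ there are $\delta_0\in(0,E_*/2)$ and $c,C_j>0$ with the following property. Suppose that $T=\infty$, $\E(\gamma(t_0))\le E_0$ and $\E(\gamma(t_0))-\E_\infty\le d\le\delta_0$. Then, for $t\ge t_0+2$ and in the constant speed parametrization,
\[
\|V\|\le1,\qquad\|V\|_{C^j}+\|\gamma_t\|_{C^j}\le C_j\,d^{1/4}e^{-c(t-t_0)} .
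\]
\end{prop}
\begin{proof}
By Lemma~\ref{static} and Proposition~\ref{gronwall}, there is $C_0=C_0(E_0)$ such that $u'\le C_0u$ whenever $u\le1$. Choose $\delta_0$ so that $(1+C_0)\delta_0<\min\{1,\delta_1^2\}$, and put
\[
\Delta(t)=\E(\gamma(t))-\E_\infty=\int_t^\infty u .
\]
Given $t\ge t_0+1$, pick $t'\in(t-1,t)$ with $u(t')\le\Delta(t-1)$. As long as $u\le1$, it can increase after $t'$ by at most $C_0\Delta(t-1)$. So it stays below $1$, and
\begin{equation}\label{uD}
u(t)\le(1+C_0)\Delta(t-1).
\end{equation}
In particular $u\to0$, and Lemma~\ref{loj} shows that $\E_\infty$ is a multiple of $E_*$. For $t\ge t_0+1$ it is the multiple nearest to $\E(\gamma(t))$, so the same lemma gives $\Delta\le Cu=-C\Delta'$. With~\eqref{uD}, this yields $u(t)\le Cd\,e^{-4c(t-t_0)}$ for some $c>0$.

Proposition~\ref{higher} bounds all derivatives of $V$ for $t\ge t_0+2$. By interpolation $\|V\|_{C^j}\le C_j\|V\|^{1/2}$, and we conclude by~\eqref{speed}.
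\end{proof}

\subsection{The limit at a finite time}

By~\eqref{angle}, a short curve with bounded energy is almost horizontal. After a reflection we may assume $\cos\theta>0$, and we set
\[
M=\int y^2\cos\theta\de s .
\]

\begin{lemma}\label{short}
For admissible curves with $\E\le E_0$ we have, uniformly as $\ell\to0$,
\[
M=(1+o(1))\|y\|^2,\qquad B=(1+o(1))\|y_{ss}\|^2,\qquad\|V+2y_{ssss}\|=o(1)\|y_{ssss}\| .
\]
At the endpoints, $y=y_{ss}=0$ and $y_sy_{sss}=-\frac\mu2\cos^2\theta$. Along the flow, $M'=2\int yV\de s$.
\end{lemma}
\begin{proof}
We have $\cos\theta=1+o(1)$, $y_{ss}=k\cos\theta$ and
\[
y_{ssss}=k_{ss}\cos\theta-3kk_s\sin\theta-k^3\cos\theta .
\]
Since $k$ and $k_s$ have zeros, $\|k_s\|_\infty\le\ell^{1/2}\|k_{ss}\|$ and $\|k\|\le\ell\|k_s\|\le\ell^2\|k_{ss}\|$. Together with $\|k\|_\infty^2\le2\|k\|\|k_s\|$, this gives $\|kk_s\|+\|k^3\|+\|k\|\le C\ell^{1/2}\|k_{ss}\|$, and the asymptotic relations follow. The boundary values come from~\eqref{navier}. The formula for $M'$ follows from~\eqref{evol} and $Dy=V\cos\theta$ after one integration by parts.
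\end{proof}

\begin{prop}\label{finite}
If $T<\infty$, then (B) or (C) holds.
\end{prop}
\begin{proof}
The function $1+u$ is integrable on $(0,T)$. We work on $[T/2,T)$ and let $\E_T$ be the limit of the energy.

\smallskip
\emph{Step 1: two barycenters converge.} Define an arclength coordinate $\sigma=\sigma_-(t)+s$, where $\sigma_-'=\Lambda(t,0)$. It ranges over an interval $I(t)$ of length $\ell$. By~\eqref{evol}, $(D\sigma)_s=-kV$, and $D\sigma=0$ at $x=0$. Hence $|D\sigma|\le C\|V\|$.

For a function $\eta$ let $\bar\eta=\E^{-1}\int\eta(k^2+\mu)\de s$. By~\eqref{local},
\[
\E\,\bar\eta'=\int-(\eta-\bar\eta)V^2+V(4\eta_sk_s+2\eta_{ss}k)+(k^2+\mu)D\eta\de s .
\]
We use this for $\eta=\sigma$ and for $\eta=\langle\gamma,e_1\rangle$. In both cases $|\eta-\bar\eta|\le\ell\le\E/\mu$, $|\eta_s|\le1$ and $|\eta_{ss}|\le|k|$. In the second case $D\eta=-V\sin\theta$, and $\int V\sin\theta\de s=0$ by~\eqref{force}. Moreover,
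\[
\|k_s\|+\|k^2\|\le C\ell\|k_{ss}\|\le C\E(1+\|V\|).
\]
Therefore $|\bar\eta'|\le C(1+u)$ in both cases, and both barycenters converge as $t\to T$. If $\E_T=0$, then $\ell\to0$ and (B) follows. From now on we assume $\E_T>0$.

\smallskip
\emph{Step 2: the intervals $I(t)$ converge.} They remain bounded, because they contain $\bar\sigma$. Let $\mathfrak m_t$ be the measure $(k^2+\mu)\,\mathrm d\sigma$ on $I(t)\subset\R$. For $\zeta\in C_c^\infty(\R)$, formula~\eqref{local} with $\eta=\zeta(\sigma)$ gives
\[
\Big|\frac d{dt}\int\zeta\de\mathfrak m_t\Big|\le C(\zeta)(1+u).
\]
So $\mathfrak m_t$ converges weakly to a measure $\mathfrak m_T$ of mass $\E_T>0$. Let $I$ be the limit of the closed intervals $I(t_i)$ along some sequence $t_i\to T$. Then $\mathfrak m_T$ is supported in $I$, and on $I$ it dominates $\mu$ times the Lebesgue measure. Hence $I=\operatorname{supp}\mathfrak m_T$, also when $I$ is a point. Thus $I$ does not depend on the sequence.

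\smallskip
\emph{Step 3: $I$ is not a point.} Otherwise $\ell\to0$, $M\to0$ and $B\to\E_T$. By Lemma~\ref{short}, $|M'|\le CM^{1/2}\|V\|$ near $T$, so
\[
M(t)\le C\Big(\int_t^T\|V\|\Big)^2\le C(T-t).
\]
On the other hand, $B\le C\|y\|\|y_{ssss}\|\le CM^{1/2}\|V\|$. Hence $u\ge c/(T-t)$, which is not integrable.

\smallskip
\emph{Step 4: convergence.} At fixed $\sigma$, the time derivative of $\gamma$ is $V\nu-(D\sigma)\tau$, whose $L^2$-norm is at most $C\|V\|$. So $\gamma(t)$, as a function of $\sigma$, converges in $L^2$ on compact subsets of the interior of $I$. The constant speed parametrizations are bounded in $H^2$, and therefore they converge in $C^1$ to an $H^2$ curve of length $|I|>0$. By Proposition~\ref{cont} this curve has $\rho=0$. This is (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T=\infty$, Proposition~\ref{trap} applies for large $t_0$. It shows that $\gamma(t)$ converges exponentially in every $C^j$ norm. The limit is regular by Lemma~\ref{static}, and it is stationary, so Lemma~\ref{crit} gives (A). If $T<\infty$ we use Proposition~\ref{finite}. Finally, $\rho$ has a positive limit in case (A), and it tends to zero in case (B), by~\eqref{angle}, and in case (C).
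\end{proof}

\section{Onset of singularities}

\subsection{Obstructions to global existence}

\begin{proof}[Proof of Theorem~\ref{sing}, parts 1 and 2]
If $T=\infty$, the solution has the index of its limit, which is $0$ or $\pm2$. Also $\E(\gamma_0)\ge\E_\infty\ge E_*$, and $\E(\gamma_0)=E_*$ forces $V\equiv0$. If $|\iota|\ge2$, then~\eqref{angle} gives $\ell\ge\pi^2/\E(\gamma_0)$ at all times, which excludes (B).
\end{proof}

\subsection{Curves which shrink to a point}

\begin{proof}[Proof of Theorem~\ref{sing}, part 3]
We treat two classes together. For $p=1$ we consider all admissible curves. For $p=2$ we consider those with $\gamma(1-x)=-\gamma(x)$, a symmetry which the flow preserves by uniqueness. We assume $\E\le\e_0$ and $\cos\theta>0$, and $o(1)$ denotes quantities which tend to zero uniformly with $\e_0$. In both classes
\[
y=\sum_{j\ge1}c_j\sin(jp\pi s/\ell).
\]
Since $y=y_{ss}=0$ at the endpoints, the series can be differentiated four times in $L^2$. Set
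\[
b=\|y_{ss}\|^2,\qquad z=\frac{\mu\ell}b,\qquad R=\Big(\frac\ell{p\pi}\Big)^4\frac b{\|y\|^2}\ge1,\qquad Q=\frac{\|y\|^2\|y_{ssss}\|^2}{b^2}\ge1 ,
\]
and
\[
J=\frac{4^4}{5^5(p\pi\mu)^4}\,\frac{\E^5}{M},\qquad\chi(z)=\frac{4^4}{5^5}\,\frac{(1+z)^5}{z^4}.
\]
The function $\chi$ has minimum $\chi(4)=1$, increases on $[4,\infty)$, and diverges at $0$ and at $\infty$. By Lemma~\ref{short},
\begin{equation}\label{J}
\E=(1+o(1))\,b(1+z),\qquad J=(1+o(1))\,R\chi(z).
\end{equation}
We shall prove that the region $J<2$ is invariant, and that in this region the angle cannot degenerate before the curve disappears.

\smallskip
\emph{Step 1: two lower bounds for $Q$.} Summing $(j^4-1)(j^4-16)c_j^2\ge0$ gives Temple's inequality
\begin{equation}\label{Q1}
Q\ge1+\frac{(R-1)(16-R)}{R^2}.
\end{equation}
Next, the function $Y=(s-\ell/2)y_s+y/2$ is orthogonal to $y$. From $\|y_s\|^2\le\|y\|b^{1/2}$ we get
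\[
\|Y\|^2=\|(s-\ell/2)y_s\|^2-\tfrac14\|y\|^2\le\big(\pi^2R^{1/2}-\tfrac14\big)\|y\|^2 .
\]
Integration by parts and Lemma~\ref{short} give $\int y_{ssss}\,y\de s=b$ and
\[
\int y_{ssss}Y\de s=2b+\big[(s-\ell/2)y_sy_{sss}\big]=\frac b2\big(4-(1+o(1))z\big).
\]
By Bessel's inequality,
\begin{equation}\label{Q2}
Q\ge1+\frac{\big(4-(1+o(1))z\big)^2}{4\pi^2R^{1/2}-1}.
\end{equation}

\smallskip
\emph{Step 2: invariance.} Let $Q_0(R,z)$ be the larger of the right-hand sides of~\eqref{Q1} and~\eqref{Q2}, with $o(1)$ replaced by $0$. We claim that
\begin{equation}\label{claim}
5(Q_0-1)>z-4\qquad\text{on the compact set }\{R\ge1,\ R\chi(z)=2\}.
\end{equation}
Suppose first that $R\ge5/4$. From $(1+z)^5/z^4\ge z+5$ we get $z-4<24.5/R-9$. This is less than $5(R-1)(16-R)/R^2$, because $4R^2+60.5R-80>0$.

Suppose now that $R<5/4$. Then $\chi(z)>8/5>\chi(13)$, so either $z<4$ or $z>13$. In the first case~\eqref{claim} is trivial. In the second case $4\pi^2R^{1/2}-1<45$ gives $5(Q_0-1)>(z-4)^2/9>z-4$. This proves~\eqref{claim}.

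By~\eqref{J} and continuity, there is $\kappa>0$ such that, for small $\e_0$, the equality $J=2$ implies $5Q/(1+z)\ge1+\kappa$, with $z$ in a fixed compact subset of $(0,\infty)$. Lemma~\ref{short} gives
\begin{equation}\label{Mprime}
u=4(1+o(1))\frac{Qb^2}{\|y\|^2},\qquad M'=-4b+o(1)\,bQ^{1/2}.
\end{equation}
Hence, at any time at which $J=2$,
\[
\frac{J'}J=-\frac{5u}\E-\frac{M'}M=\frac{4b}{\|y\|^2}\Big(1-\frac{5Q}{1+z}+o(1)Q\Big)<0
\]
if $\e_0$ is small. So the conditions $\E<\e_0$ and $J<2$ are preserved by the flow.

\smallskip
\emph{Step 3: the angle.} In this region $R\le2.1$ and $z$ stays in a compact subset of $(0,\infty)$. Thus $\ell$, $b$ and $M^{1/5}$ are comparable to $\E$, with constants independent of $\e_0$. The definition of $R$ reads $(R-1)c_1^2=\sum_{j\ge2}(j^4-R)c_j^2$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{j\ge2}j|c_j|\Big)^2\le(R-1)c_1^2\sum_{j\ge2}\frac{j^2}{j^4-R}
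\le1.1\cdot\frac{16}{13.9}\Big(\frac{\pi^2}6-1\Big)c_1^2\le0.82\,c_1^2 .
\]
So the first mode dominates $y_s=\sin\theta$ at both endpoints. It follows that $|\iota|=1$ for $p=1$ and $\iota=0$ for $p=2$, and that
\[
\rho\ge c|c_1|/\ell\ge c\|y\|\ell^{-3/2}\ge c\,\E .
\]
By~\eqref{angle}, we also have $\rho\le C\E$.

\smallskip
\emph{Step 4: the rate.} By~\eqref{Mprime}, $u\ge c\E^{-3}$, that is, $(\E^4)'\le-c$. Hence $T<\infty$. By Theorem~\ref{main} and Step~3, $\E\to0$. So (B) holds and $\E^4\ge c(T-t)$. In the other direction, \eqref{Mprime} and $\E^{3/2}\|V\|\le1+\E^3u=1-(\E^4)'/4$ give
\[
(M^{4/5})'\ge-C-o(1)\,\E^{3/2}\|V\|\ge-C+o(1)(\E^4)' .
\]
Integrating over $(t,T)$, we get $c\,\E^4\le C(T-t)+o(1)\E^4$. Thus $\E^4\le C(T-t)$ for small $\e_0$.

\smallskip
\emph{Step 5: initial curves.} Take $\ell$ small and consider the curve with height $y(s)=c_1\sin(p\pi s/\ell)$, where $c_1>0$ is chosen so that $z=4$. Then $c_1$ is of order $\ell^2$, the energy is of order $\ell$, and $J\to1$ as $\ell\to0$. By Remark~\ref{approx}, applied symmetrically if $p=2$, there are admissible curves nearby with $\E<\e_0$ and $J<2$. For $p=1$ these conditions define an open set.
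\end{proof}

\begin{rem}\label{class}
The class of~\cite{D1} contains every admissible curve with $\sin\theta>0$ and $k_{ss}=0$ at both endpoints. It therefore contains the figure-eights, up to reflection, and the curves just constructed for $p=2$. By Remark~\ref{approx} it also contains curves of index $4$. These give (A), (B) and (C) respectively.
\end{rem}

\subsection{Global existence is exceptional}

\begin{proof}[Proof of Theorem~\ref{sing}, part 4]
Let $\mathcal G$ be the set of admissible curves with $T=\infty$. Suppose, by contradiction, that $\mathcal G$ is dense in a nonempty open set $U$. Composition with a $C^{4+\alpha}$ diffeomorphism of $[0,1]$ is a homeomorphism which preserves $\mathcal G$, so we may change parametrizations freely.

\smallskip
\emph{Step 1: we may assume that $U\subset\mathcal G$ and that $\E_\infty$ is constant on $U$.} Choose $\gamma_0\in U\cap\mathcal G$ with the least possible value $\E_\infty=nE_*$, and let $E_0=\E(\gamma_0)+1$. Fix $t_0$ with $\E(\gamma(t_0))<nE_*+\delta_0$. By continuous dependence we can shrink $U$ around $\gamma_0$, so that all solutions starting in $U$ exist beyond $t_0+2$, have energy at most $E_0$, and satisfy the same inequality.

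By the minimality of $n$, the global ones among them have $\E_\infty=nE_*$. By Proposition~\ref{trap} and Lemma~\ref{static}, they satisfy $\rho\ge\rho_0$ for $t\ge t_0+2$, with a common $\rho_0>0$. By density and continuous dependence, every solution starting in $U$ satisfies this bound on $[t_0+2,T)$. It is then global by Proposition~\ref{cont}.

In the graph parametrization, $\gamma(t)\to\gamma_0$ in $C^{4+\beta}$ as $t\to0$, because $\beta<\alpha$. After a small shift in time we may therefore assume that the solution $\gamma$ starting from $\gamma_0\in U$ is smooth up to $t=0$. Let $\gamma_\infty$ be its limit.

\smallskip
\emph{Step 2: an equation for nearby solutions.} Let $\Gamma(t)=\gamma(t)$, with constant speed, and let $X$ be given by~\eqref{X}. Put $\E^t(h)=\E(\Gamma(t)+hX(t))$. If $\tilde\gamma=\Gamma+hX$ is a solution with normal $\tilde\nu$, the first variation formula gives
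\[
\int_0^1(g\,h_t+G)v\de x+\mathrm d\E^t(h)[v]=0\qquad\text{for all }v\in H^2(0,1),
\]
where
\[
g=\langle X,\tilde\nu\rangle^2|\tilde\gamma_x|,\qquad G=\langle X,\tilde\nu\rangle\langle\Gamma_t+hX_t,\tilde\nu\rangle|\tilde\gamma_x| .
\]
These are smooth functions of $(t,x,h,h_x)$. Subtract the same identity for the solution $h=0$. We find that $w=h$ solves
\begin{equation}\label{lin}
\int_0^1g\,w_tv\de x+q^t(w,v)+\int_0^1(b_0w+b_1w_x)v\de x=0\qquad\text{for all }v\in H^2(0,1).
\end{equation}
Here $q^t=\int_0^1\mathrm d^2\E^t(\lambda h)\de\lambda$ is symmetric, and $b_0,b_1$ are the corresponding averages of $\partial G/\partial h$ and $\partial G/\partial h_x$. Thus $|b_i|\le C(|\Gamma_t|+|X_t|)$. The linearization of~\eqref{graph} at $h=0$ is equivalent to~\eqref{lin} with coefficients evaluated at $h=0$. We call it the \emph{linearized problem}.

Let $g^\infty$ and $q^\infty$ be the limits, as $t\to\infty$, of the coefficients of the linearized problem. Then $q^\infty$ is the second variation of $\E$ at $\gamma_\infty$. Writing the variation of Lemma~\ref{crit} as a family of graphs, we find $\kappa>0$ and $v\in H^2$ such that
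\begin{equation}\label{neg}
q^\infty(v,v)<-4\kappa\int_0^1 g^\infty v^2\de x .
\end{equation}
The form $q^t(v,v)$ is the integral of a positive multiple of $v_{xx}^2$, plus terms bounded by $C\|v\|_{H^2}\|v\|_{H^1}$. So condition~\eqref{coerc} of the Appendix holds, with fixed constants, for all $t$ and all $h$ which are small in $C^2$.

\smallskip
\emph{Step 3: the linearized flow has dense range.} The linearized problem and its adjoint have smooth coefficients and coercive forms. So they are uniquely solvable for data in $L^2$, with solutions continuous in $L^2$ \cite[Chapter~3]{LM}. By Theorem~\ref{sol} these solutions are smooth away from the starting time, where their norms are bounded by the $L^2$-norm of the data.

Fix $t_1>0$. We claim that the values $w(t_1)$ of the linearized solutions with $w(0)\in C_c^\infty(0,1)$ are dense in $L^2$. Suppose that $\int gw(t_1)\zeta\de x=0$ for all of them, and let $\psi$ solve on $[0,t_1]$
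\[
-\int_0^1(g\psi)_tv\de x+q^t(\psi,v)+\int_0^1(b_0v+b_1v_x)\psi\de x=0,\qquad\psi(t_1)=\zeta .
\]
Then $\int gw\psi\de x$ is constant in time, and hence $\psi(0)=0$. Integrate $b_1v_x\psi$ by parts and reverse time. The equation for $\psi$ then has the form of Lemma~\ref{quot}, with the symmetric form $q^t(\psi,v)+[b_1\psi v]$. By that lemma $\psi=0$ on $[0,t_1)$, so $\zeta=0$.

\smallskip
\emph{Step 4: a growing perturbation.} Let $d\in(0,\delta_0)$ be small. The constants below do not depend on $d$. Choose $t_1$ so large that $\E(\gamma(t_1-2))-\E_\infty<d$ and that, by~\eqref{neg}, the quotient
\[
\mathcal R=q^t(v,v)\Big/\int_0^1gv^2\de x
\]
of the linearized problem is less than $-3\kappa$ for some $v$ at $t=t_1$. We may take $v$ smooth and satisfying the linearized boundary conditions, since conditions of order two and three hold on a dense subset of $H^2$.

The linearized solution which equals $v$ at time $t_1$ is then continuous in $H^2$. So it still has $\mathcal R<-3\kappa$ at some time $t_2>t_1$. The solution map from time $t_1$ to time $t_2$ is bounded from $L^2$ to $H^2$. By Step~3, there is $\varphi\in C_c^\infty(0,1)$ such that the linearized solution with $w(0)=\varphi$ has $\mathcal R<-3\kappa$ at $t_2$.

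For small $\e\neq0$, the curve $\gamma_0+\e\varphi X$ is admissible and belongs to $U$. Let $\gamma^\e$ be the corresponding solution and $h^\e$ its graph function. By Proposition~\ref{ste}, $h^\e(t_2)/\e\to w(t_2)$ in $C^4$ as $\e\to0$. So for small $\e$ the quotient of $h^\e$, formed with its own coefficients in~\eqref{lin}, is less than $-3\kappa$ at $t_2$.

By Step~1, $\gamma^\e$ is global and has the same limit energy as $\gamma$. Hence, for small $\e$, Proposition~\ref{trap} applies to both solutions with $t_0=t_1-2$. They are arbitrarily close at time $t_1$, and afterwards each moves by at most $Cd^{1/4}$ in $C^3$. Therefore $\gamma^\e$ remains a graph for all times, and
\begin{equation}\label{bounded}
\|h^\e(t)\|_{C^3}\le Cd^{1/4}\qquad\text{for }t\ge t_1 .
\end{equation}
We have $\langle X,\tilde\nu\rangle h^\e_t=V^\e-\langle\Gamma_t+h^\e X_t,\tilde\nu\rangle$. So the same proposition bounds the $C^2$ norms of $h^\e_t$, $\Gamma_t$ and $X_t$ by $Cd^{1/4}e^{-c(t-t_1)}$. Thus Lemma~\ref{quot} applies to $w=h^\e$ on $[t_2,\infty)$, with $\omega(t)=Cd^{1/4}e^{-c(t-t_1)}$.

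If $d$ is small enough, the first inequality of that lemma gives $\mathcal R\le-2\kappa$ for all $t\ge t_2$. The second one then gives $N'\ge2\kappa N$ for $N=\int g(h^\e)^2\de x$. Since $N(t_2)>0$, this contradicts~\eqref{bounded}.
\end{proof}

\section{Appendix}

We prove the version of the Dirichlet quotient estimate of~\cite{BT} which was used above. In this section $\|\cdot\|$ is the norm of $L^2(0,1)$ and $\|v\|_g^2=\int_0^1gv^2\de x$.

\begin{lemma}\label{quot}
Let $g(t,x)$ be a function and $q^t$ a family of symmetric forms on $H^2(0,1)$, both of class $C^1$ in $t$. Suppose that, for some constants $C_0,K>0$,
\begin{equation}\label{coerc}
C_0^{-1}\le g\le C_0,\qquad C_0^{-1}\|v\|_{H^2}^2\le q^t(v,v)+K\|v\|_g^2\le C_0\|v\|_{H^2}^2 .
\end{equation}
Let $w$ be a $C^1$ function of $t$ with values in $H^2$ such that
\[
\int_0^1gw_tv\de x+q^t(w,v)=\int_0^1rv\de x\qquad\text{for all }v\in H^2 .
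\]
Assume that $\|r\|\le\omega\|w\|_{H^2}$, $|g_t|\le\omega$ and $|\partial_tq^t(v,v)|\le\omega\|v\|_{H^2}^2$ for a continuous function $\omega(t)$. Put $N=\|w\|_g^2$ and $\mathcal R=q^t(w,w)/N$. Wherever $N>0$,
\[
\mathcal R'\le C(\omega+\omega^2)(\mathcal R+K),\qquad\Big|\frac{N'}{2N}+\mathcal R\Big|\le C\omega(\mathcal R+K),
\]
with $C=C(C_0,K)$. In particular, if $w$ is nonzero at some time, then it is nonzero at all later times.
\end{lemma}
\begin{proof}
By~\eqref{coerc}, $\|w\|_{H^2}^2\le C_0(\mathcal R+K)N$ and $1+|\mathcal R|\le C(\mathcal R+K)$. Testing the equation with $w$ gives the second inequality.

Let $\xi=w_t-r/g+\mathcal Rw$. The equation says that $q^t(w,v)-\mathcal R\int gwv\de x=-\int g\xi v\de x$ for all $v\in H^2$. Taking $v=w$ shows that $\int g\xi w\de x=0$. Taking $v=w_t$, we obtain
\begin{align*}
N\mathcal R'&=-2\int_0^1g\xi w_t\de x+(\partial_tq^t)(w,w)-\mathcal R\int_0^1g_tw^2\de x\\
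&\le-2\|\xi\|_g^2-2\int_0^1\xi r\de x+C\omega(\mathcal R+K)N\\
&\le C(\omega+\omega^2)(\mathcal R+K)N .
\end{align*}
On a bounded time interval on which $N>0$, the first inequality bounds $\mathcal R$ from above in terms of its initial value. The second one then bounds $\log N$ from below, so $N$ cannot reach zero.
\end{proof}

\end{document}
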